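\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Joins of ascendant subgroups are serial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Wielandt, a join of subnormal subgroups of a finite group is subnormal. This is false for infinite groups, but Hickin and Phillips showed in 1974 that such a join is always serial. We prove that the same conclusion holds for joins of ascendant subgroups, with no restriction on the group, on the subgroups or on their number. In particular, ascendant subgroups which normally generate a finitely generated group already generate it. We show also that a join of finitely many finitely generated ascendant subgroups is a finite product of conjugates of these subgroups, and that it is ascendant if the ambient group is hyperabelian. The main tool is a form of Nakayama's Lemma for groups with operators.
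\end{abstract}

\maketitle

\section{Introduction}

The study of joins of subnormal subgroups began in 1939 with Wielandt's theorem \cite{Wielandt} that, in a finite group, all such joins are subnormal. Examples of Zassenhaus and of P.~Hall show that this fails for infinite groups, and a large literature gives sufficient conditions for it to hold; see the book of Lennox and Stonehewer \cite{LS}. A statement which survives in every group was found by Hickin and Phillips \cite{HP74}: a subgroup generated by subnormal subgroups is serial. In this paper we extend their theorem to ascendant subgroups.

\smallskip

Roughly speaking, a subgroup of $G$ is \emph{serial} if it is connected to $G$ by a chain of subgroups of arbitrary order type, in which the lower term of each jump is normal in the upper term. It is \emph{ascendant} if the chain can be chosen well-ordered, and subnormal if it can be chosen finite. Precise definitions are given in Section~\ref{S:Background}. Ascendant subgroups are ubiquitous in infinite groups; for instance, all subgroups of a hypercentral group are ascendant.

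The join theorems for ascendant subgroups which we know of require finiteness assumptions. Gruenberg \cite{Gruenberg} proved that two finitely generated nilpotent ascendant subgroups have an ascendant join, and further results can be found in \cite{Robinson:Joins,Robinson:Finiteness}. Hartley \cite{Hartley} proved that, in a locally finite group, all joins of serial subgroups are serial. As far as we know, it has remained open whether a join of ascendant subgroups of an arbitrary group is serial, even for two subgroups.

We answer this question, under a somewhat weaker hypothesis. Call a subgroup $A$ of $G$ \emph{locally ascendant} if $A\cap F$ is ascendant in $F$ for every finitely generated subgroup $F$ of $G$. Every ascendant subgroup has this property.

\begin{Th}\label{T:Main}
Let $G$ be a group. Then every subgroup of $G$ which is generated by ascendant subgroups, or more generally by locally ascendant subgroups, is serial in $G$.
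\end{Th}

Serial subgroups of locally finite groups are locally ascendant. So Theorem~\ref{T:Main} contains the join theorems of Hickin--Phillips and of Hartley, as well as Wielandt's theorem for finite groups. None of these is used in its proof. The conclusion cannot be improved to ``ascendant'' or ``descendant'', and the hypothesis cannot be relaxed to ``serial'' (see Examples~\ref{E:Hall} and~\ref{E:Dihedral}).

\smallskip

The following consequences do not mention infinite series other than ascending ones. We say that a group $A$ acts \emph{hypercentrally} on a module if the module is the union of an ascending series of $A$-submodules, starting at $0$, on whose factors $A$ acts trivially.

\begin{Cor}\label{C:Main}
Let $J$ be a subgroup of a group $G$ which is generated by a set $\H$ of ascendant subgroups of $G$.
\begin{itemize}
\item[(a)] If $G$ is finitely generated and $G$ is the normal closure of $J$, then $J=G$.
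\item[(b)] If $J$ is a maximal subgroup of $G$, then $J$ is normal in $G$.
\item[(c)] If every member of $\H$ acts hypercentrally on a $\Z J$-module $V$, then $J$ acts trivially on every simple subquotient of $V$.
\end{itemize}
\end{Cor}

More can be said about finitely generated subgroups. Roseblade and Stonehewer \cite{RS} proved that the join of two finitely generated subnormal subgroups is subnormal. For ascendant subgroups we obtain the following.

\begin{Th}\label{T:FG}
Let $A_1,\dots,A_r$ be finitely generated ascendant subgroups of a group $G$, where $r\geq 1$, and set $J:=\gen{A_1,\dots,A_r}$.
\begin{itemize}
\item[(a)] We have $J=B_1B_2\cdots B_n$ for some $n$, where each $B_i$ is conjugate in $J$ to one of $A_1,\dots,A_r$.
\item[(b)] If $G$ has an ascending series of normal subgroups, from $1$ to $G$, whose factors are abelian or finite, then $J$ is ascendant in $G$.
\end{itemize}
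\end{Th}

Part (b) applies in particular to all soluble groups. We do not know whether its assumption on $G$ can be dropped.

\smallskip

We now outline the proof of Theorem~\ref{T:Main}. By a local criterion for seriality, everything comes down to Corollary~\ref{C:Main}(a). So suppose that $G$ is finitely generated and is the normal closure of the join $J$. The normal closure $N$ of one of the given subgroups contains that subgroup with a shorter ascending series. We therefore pass to $N$ and to the subgroup $L$ generated by the $J$-conjugates of the intersections of the given subgroups with $N$. A similar use of intersections with normal subgroups is made for finite groups by Meierfrankenfeld and Henke \cite[Section~2]{Henke}. A suitable induction shows that $L$ is serial in $N$ and that $G=NJ$. The difficulty is that $N$ need not be finitely generated, so that a proper serial subgroup of $N$ may well have normal closure $N$. What we know is only that $N$ is finitely generated relative to $J$. The next theorem says that this is enough. For subsets $X$ and $Y$ of a group, we write $X^Y$ for the smallest subgroup which contains $X$ and is normalized by $Y$.

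\begin{Th}\label{T:Operators}
Let $N$ be a normal subgroup of a group $G$, and let $L$ be a serial subgroup of $N$. Let $J$ be generated by a set of ascendant subgroups $A$ of $G$, each of which normalizes $L$ and satisfies $A\cap N\leq L$. If $Y$ is a finite subset of $N$ with $Y\subseteq L^{\gen{Y,J}}$, then $Y\subseteq L$.
\end{Th}

This can be read as a version of Nakayama's Lemma. Note that $J\cap N$ is not required to lie in $L$. This matters, because $J\cap N$ can be larger than the subgroup generated by the $J$-conjugates of the subgroups $A\cap N$.

\subsubsection*{Organization of the paper}
Section~\ref{S:Background} contains the definitions and some elementary lemmas, all with proofs. Theorem~\ref{T:Operators} is shown in Section~\ref{S:Operators}. In Section~\ref{S:Join} we deduce Theorem~\ref{T:Main} and Corollary~\ref{C:Main} and give two examples. Theorem~\ref{T:FG} is the subject of Section~\ref{S:FG}.

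\smallskip

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The \emph{join} of a set $\H$ of subgroups is the subgroup $\gen{\H}$ generated by its members. If $H$ is a subgroup and $Y$ is a subset, then $H^Y$ contains $H$ and is thus normalized by $H$. Hence
\begin{equation}\label{E:Closure}
H^Y=H^{\gen{Y}}=H^{\gen{H,Y}}.
\end{equation}

\section{Some background on ascendant and serial subgroups}\label{S:Background}

\textbf{In this section $G$ is an arbitrary group.}

\subsection{Ascendant subgroups}

Let $A\leq G$ and let $\alpha$ be an ordinal. An \emph{ascending series of length $\alpha$} from $A$ to $G$ is a family $(A_\beta)_{\beta\leq\alpha}$ of subgroups such that $A_0=A$, $A_\alpha=G$, $A_\beta\norm A_{\beta+1}$ for $\beta<\alpha$, and $A_\lambda=\bigcup_{\beta<\lambda}A_\beta$ for limit ordinals $\lambda\leq\alpha$. Terms may be repeated. If such a series exists, then we write $A\norm^\alpha G$ and call $A$ \emph{ascendant} in $G$.

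\begin{lemma}\label{L:Length}
Suppose $A\norm^\alpha G$.
\begin{itemize}
\item[(a)] We have $A\norm^{\alpha'}G$ for all $\alpha'\geq\alpha$, and $A\cap F\norm^\alpha F$ for all $F\leq G$. The image of $A$ under a surjective homomorphism $G\to\overline{G}$ satisfies $\overline{A}\norm^\alpha\overline{G}$. In particular, $A^g\norm^\alpha G$ for all $g\in G$.
\item[(b)] If $G$ is finitely generated and $\alpha>0$, then $A\norm^\beta A^G$ for some $\beta<\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(A_\beta)_{\beta\leq\alpha}$ be an ascending series from $A$ to $G$. For (a), repeat its last term, intersect its terms with $F$, or take their images. For (b), let $\gamma$ be minimal with $A_\gamma=G$. If $\gamma=0$, then we take $\beta=0$. Otherwise $\gamma=\beta+1$ for some $\beta$, since $G$ is finitely generated. Then $A^G\leq A_\beta$, and (a) gives $A\norm^\beta A^G$.
\end{proof}

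The next lemma is the transfinite form of a commutator argument which is familiar for subnormal subgroups (cf.\ \cite{RS,LS}).

\begin{lemma}\label{L:Finite}
Let $A$ be ascendant in $G$, let $B$ be a finitely generated subgroup of $A$, and let $Y$ be a finite subset of $G$. Then there is a finite set $Z\supseteq Y$ with
\[Y^B=\gen{Z,\;A\cap Y^B}.\]
\end{lemma}

\begin{proof}
It suffices to treat the case $Y=\{y\}$. Fix an ascending series $(A_\beta)$ from $A$ to $G$ and a finite generating set $S=S^{-1}$ of $B$. We use induction on the least $\beta$ with $y\in A_\beta$. If $\beta=0$, then $y^B\leq A$ and we take $Z=\{y\}$.

Otherwise $\beta=\gamma+1$ for some $\gamma$. For $s\in S$ we have $s\in A_\gamma\norm A_\beta$ and so $[y,s]\in A_\gamma$. By induction, $[y,s]^B=\gen{Z_s,A\cap[y,s]^B}$ for some finite set $Z_s$. The subgroup generated by $y$ and the subgroups $[y,s]^B$ with $s\in S$ is contained in $y^B$. It is normalized by $B$ because $y^s=y[y,s]$, and so it equals $y^B$. Hence $Z:=\{y\}\cup\bigcup_{s\in S}Z_s$ is as required.
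\end{proof}

We will also need the standard argument by which one shows that a radical contains the relevant ascendant subgroups (cf.\ \cite[Chapter~1]{Robinson:Finiteness}). We state it for sets of subgroups. A non-empty set of subgroups is \emph{directed} if any two of its members lie in a common member.

\begin{lemma}\label{L:Radical}
Let $J$ be a group which is generated by a set $\H$ of ascendant subgroups. Let $\R$ be a set of subgroups of $J$ with $\H\cup\{1\}\subseteq\R$, and assume:
\begin{itemize}
\item[(i)] $\R$ is closed under conjugation in $J$.
\item[(ii)] The union of a directed subset of $\R$ belongs to $\R$.
\item[(iii)] If $R_1,R_2\in\R$ and $R_2$ normalizes $R_1$, then $R_1R_2\in\R$.
\end{itemize}
Then $J\in\R$.
\end{lemma}

\begin{proof}
Applying (iii) to finite subsets and then (ii), we see that
\begin{equation}\label{E:Normalize}
\mbox{a join of members of $\R$ which normalize each other lies in $\R$.}
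\end{equation}
Let $A\in\H$, let $(A_\beta)$ be an ascending series from $A$ to $J$, and set $R_\beta:=A^{A_\beta}$. We show by induction that $R_\beta\in\R$. We have $R_0=A$, and for a limit ordinal $\lambda$, the group $R_\lambda$ is the union of the chain $(R_\beta)_{\beta<\lambda}$. Finally, $R_{\beta+1}$ is the join of the conjugates $R_\beta^g$ with $g\in A_{\beta+1}$. These are normal subgroups of $A_\beta$, since $R_\beta\norm A_\beta\norm A_{\beta+1}$. So $R_\beta\in\R$ implies $R_{\beta+1}\in\R$ by (i) and \eqref{E:Normalize}.

Thus $A^J\in\R$ for all $A\in\H$. As $J$ is the join of these normal subgroups, \eqref{E:Normalize} gives $J\in\R$.
\end{proof}

\subsection{Serial subgroups}

A subgroup $H$ of $G$ is \emph{serial} in $G$ if there are pairs $(V_\sigma,\Lambda_\sigma)$ of subgroups of $G$, indexed by a totally ordered set, such that:
\begin{itemize}
\item $H\leq V_\sigma\norm\Lambda_\sigma$ for all $\sigma$;
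\item $\Lambda_\tau\leq V_\sigma$ whenever $\tau<\sigma$;
\item every element of $G\setminus H$ lies in $\Lambda_\sigma\setminus V_\sigma$ for some $\sigma$.
\end{itemize}
We will only use this notion through the following criterion. It is known, and to our knowledge it goes back to Hickin and Phillips (see \cite{HP73,HP74}).

\begin{lemma}\label{L:Criterion}
A subgroup $H$ of $G$ is serial if and only if every finite subset $Y$ of $G$ with $Y\subseteq H^Y$ is contained in $H$. In particular, if $G$ is finitely generated, $H$ is serial and $H^G=G$, then $H=G$.
\end{lemma}

\begin{proof}
Suppose that $H$ is serial and that $Y$ is finite with $Y\not\subseteq H$. Let $\sigma$ be the largest index such that $Y$ meets $\Lambda_\sigma\setminus V_\sigma$. Then $Y\subseteq\Lambda_\sigma$ and hence $H^Y\leq V_\sigma$. So $Y\not\subseteq H^Y$. The last assertion follows by taking for $Y$ a generating set of $G$.

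\smallskip

Assume conversely that the stated condition holds. For a finite subset $X$ of $G$ set $X_0:=X$ and $X_{i+1}:=X\cap H^{X_i}$. These sets form a descending chain, and each contains $X\cap H$. If $X_{i+1}=X_i$, then $X_i\subseteq H^{X_i}$ and so $X_i=X\cap H$. Therefore, for $x\in X$, the number
\[d_X(x):=\sup\{i\colon x\in X_i\}\]
is infinite if and only if $x\in H$. Each $X_i$ is the intersection of $X$ with a subgroup, and $X_i$ normalizes $H^{X_i}$. So, provided all elements involved lie in $X$, we have
\begin{gather}
d_X(xy^{-1})\geq\min\{d_X(x),d_X(y)\},\label{E:d1}\\
d_X(x^y)>i\quad\mbox{if $d_X(x)>i$ and $d_X(y)\geq i$.}\label{E:d2}
\end{gather}
Choose an ultrafilter on the set of finite subsets of $G$ which contains $\{X\colon x\in X\}$ for every $x\in G$. For $g\in G\setminus H$ set
\begin{align*}
\Lambda_g&:=\{x\in G\colon d_X(x)\geq d_X(g)\mbox{ for almost all }X\},\\
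V_g&:=\{x\in G\colon d_X(x)> d_X(g)\mbox{ for almost all }X\}.
\end{align*}
Both sets contain $H$, and they are subgroups by \eqref{E:d1}. Moreover, $V_g\norm\Lambda_g$ by \eqref{E:d2}, and $g\in\Lambda_g\setminus V_g$. For $g,h\in G\setminus H$, one of the relations $d_X(g)>d_X(h)$, $d_X(g)=d_X(h)$, $d_X(g)<d_X(h)$ holds for almost all $X$. Accordingly $\Lambda_g\leq V_h$, or $(V_g,\Lambda_g)=(V_h,\Lambda_h)$, or $\Lambda_h\leq V_g$. Hence the distinct pairs $(V_g,\Lambda_g)$ show that $H$ is serial.
\end{proof}

\begin{lemma}\label{L:Reduction}
Let $\H$ be a set of subgroups of $G$ whose join is not serial. Then there are a finitely generated subgroup $F$ of $G$ and finitely many members $A_1,\dots,A_r$ of $\H$ such that $J_0:=\gen{A_1\cap F,\dots,A_r\cap F}$ satisfies
\[J_0\neq F=J_0^F.\]
\end{lemma}

\begin{proof}
Set $J:=\gen{\H}$. By Lemma~\ref{L:Criterion}, there is a finite set $Y\subseteq J^Y$ with $Y\not\subseteq J$. As $Y$ is finite, there are $A_1,\dots,A_r\in\H$ and a finite set $Z\subseteq A_1\cup\dots\cup A_r$ with $Y\subseteq Z^Y$. Take $F:=\gen{Y,Z}$. Then $Z\subseteq J_0$ and so $F=J_0^F$. Moreover, $J_0\neq F$ because $J_0\leq J$.
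\end{proof}

\section{Operator groups generated by ascendant subgroups}\label{S:Operators}

This section is devoted to Theorem~\ref{T:Operators}. \textbf{We work under the following hypothesis until the end of the section.}

\begin{hypo}\label{H:Operators}
Let $N\norm G$, and let $L$ be a serial subgroup of $N$. Let $\H$ be a set of ascendant subgroups of $G$ such that
\[A\leq N_G(L)\mbox{ and }A\cap N\leq L\mbox{ for all }A\in\H.\]
Set $J:=\gen{\H}$.
\end{hypo}

Call a subgroup $D$ of $J$ \emph{admissible} if every finite subset $Y$ of $N$ with $Y\subseteq L^{\gen{Y,D}}$ is contained in $L$. We have to show that $J$ is admissible.

\begin{lemma}\label{L:Admissible}
The trivial subgroup is admissible. The set of admissible subgroups is closed under conjugation in $J$ and under directed unions.
\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{L:Criterion} for the serial subgroup $L$ of $N$. Closure under conjugation holds since $J$ normalizes both $N$ and $L$. If $D$ is the union of a directed set of subgroups $D_i$, then $L^{\gen{Y,D}}$ is the union of the directed set of subgroups $L^{\gen{Y,D_i}}$. So it contains the finite set $Y$ only if one of the latter subgroups does.
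\end{proof}

\begin{lemma}\label{L:Step}
Let $D$ be admissible, and suppose that $A\in\H$ normalizes $D$. Then $DA$ is admissible.
\end{lemma}

\begin{proof}
Let $Y$ be a finite subset of $N$ with $Y\subseteq L^{\gen{Y,DA}}$. As $Y$ is finite, $A$ has a finitely generated subgroup $B$ with
\begin{equation}\label{E:YB}
Y\subseteq L^{\gen{Y,D,B}}.
\end{equation}
Since $Y^B\leq N$, we have $A\cap Y^B\leq A\cap N\leq L$. Thus Lemma~\ref{L:Finite} provides a finite set $Z$ with
\begin{equation}\label{E:Z}
Y\subseteq Z\subseteq Y^B\leq\gen{Z,L}.
\end{equation}
Set
\[W:=\gen{Y^B,L,D}\quad\mbox{and}\quad U:=L^W.\]
The group $B$ normalizes $Y^B$, $L$ and $D$. Hence it normalizes $W$ and $U$. So $U$ contains $L$ and is normalized by $Y$, $D$ and $B$. Now \eqref{E:YB} gives $Y\subseteq U$. Using once more that $B$ normalizes $U$, we obtain
\[Z\subseteq Y^B\leq U.\]
On the other hand, $W=\gen{Z,L,D}$ by \eqref{E:Z}, and so $U=L^{\gen{Z,D}}$ by \eqref{E:Closure}. Thus $Z$ is a finite subset of $N$ with $Z\subseteq L^{\gen{Z,D}}$. As $D$ is admissible, it follows that $Y\subseteq Z\subseteq L$.
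\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Operators}]
Let $\R$ be the set of all subgroups $R$ of $J$ with the following property:
\[\mbox{if $D$ is admissible and normalized by $R$, then $DR$ is admissible.}\]
Clearly $1\in\R$, and $\H\subseteq\R$ by Lemma~\ref{L:Step}. The members of $\H$ are ascendant in $J$ by Lemma~\ref{L:Length}(a). We check the three conditions of Lemma~\ref{L:Radical}.

Condition (i) holds because conjugates of admissible subgroups are admissible. For (ii), let $R$ be the union of a directed set of subgroups $R_i\in\R$, and let $D$ be admissible and normalized by $R$. Then $DR$ is the directed union of the admissible subgroups $DR_i$, and so it is admissible by Lemma~\ref{L:Admissible}. For (iii), let $R_1,R_2\in\R$ be such that $R_2$ normalizes $R_1$, and let $D$ be admissible and normalized by $R_1R_2$. Then $DR_1$ is admissible and normalized by $R_2$. Hence $DR_1R_2$ is admissible.

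Lemma~\ref{L:Radical} now gives $J\in\R$. Taking $D=1$, we conclude that $J$ is admissible.
\end{proof}

\section{The join theorem for ascendant subgroups}\label{S:Join}

\subsection{The proof of Theorem~\ref{T:Main}}

For the induction we need to measure the length of an ascending series inside a normal subgroup. Let $\beta$ be an ordinal and $s\geq 0$ an integer. We say that a set $\H$ of subgroups of a group $G$ has \emph{type $(\beta,s)$ in $G$} if there are normal subgroups
\[N_0=G,\;N_1,\dots,N_s\]
of $G$ such that every $A\in\H$ satisfies $A\norm^\beta N_i$ for some $i\in\{0,1,\dots,s\}$. This includes the requirement $A\leq N_i$. The members of such a set are ascendant in $G$.

By Lemma~\ref{L:Length}(a), a set of type $(\beta,s)$ retains this type if we pass to a subset, add conjugates of its members, intersect everything with a subgroup of $G$, or take images in a quotient of $G$. We order types lexicographically, so that $(\beta',s')<(\beta,s)$ if $\beta'<\beta$, or if $\beta'=\beta$ and $s'<s$.

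\begin{theorem}\label{T:Type}
Let $\H$ be a set of subgroups of type $(\beta,s)$ in a group $G$. Then $J:=\gen{\H}$ is serial in $G$.
\end{theorem}

\begin{proof}
Suppose that the assertion is false, and choose a counterexample for which $(\beta,s)$ is as small as possible. By Lemma~\ref{L:Reduction} we may assume that $\H$ is finite and that
\begin{equation}\label{E:Counter}
G\mbox{ is finitely generated and }J\neq G=J^G.
\end{equation}
In particular $\H\neq\emptyset$. We first show
\begin{equation}\label{E:spositive}
s>0.
\end{equation}
Assume $s=0$ and write $\H=\{A_1,\dots,A_r\}$, so that $A_i\norm^\beta G$ for all $i$. As $J\neq G$, we have $\beta>0$. By Lemma~\ref{L:Length}(b), there are ordinals $\beta_i<\beta$ with $A_i\norm^{\beta_i}A_i^G$. Let $\beta'$ be the largest of them. The normal subgroups $A_1^G,\dots,A_r^G$ show that $\H$ has type $(\beta',r)$. This contradicts the minimality of $(\beta,s)$ and proves \eqref{E:spositive}.

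\smallskip

From now on we do not need $\H$ to be finite. Adding all $J$-conjugates of its members changes neither $J$ nor the type, so we may assume that $\H$ is closed under conjugation by $J$. Fix $N_0=G,N_1,\dots,N_s$ as in the definition of the type, and set
\[\H_s:=\{A\in\H\colon A\norm^\beta N_s\}\quad\mbox{and}\quad N:=\gen{\H_s}^G.\]
Note that $N\norm G$ and $N\leq N_s$. Next we show
\begin{equation}\label{E:GNJ}
G=NJ.
\end{equation}
The members of $\H_s$ have trivial image in $G/N$. Hence $JN/N$ is generated by the images of the members of $\H\setminus\H_s$, and these form a set of type $(\beta,s-1)$ in $G/N$. By minimality, $JN/N$ is serial in $G/N$. By \eqref{E:Counter}, the group $G/N$ is finitely generated and is the normal closure of $JN/N$. So \eqref{E:GNJ} follows from Lemma~\ref{L:Criterion}.

\smallskip

Now set
\[L:=\gen{A\cap N\colon A\in\H}.\]
Then $L\leq J\cap N$. As $\H$ is closed under conjugation by $J$, the group $J$ normalizes $L$. Moreover, $L$ contains all members of $\H_s$, and so
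\begin{equation}\label{E:LG}
L^G=N.
\end{equation}
We claim that
\begin{equation}\label{E:Lserial}
L\mbox{ is serial in }N.
\end{equation}
Let $A\in\H$ and choose $i$ with $A\norm^\beta N_i$. Then $A\cap N\norm^\beta N_i\cap N$ by Lemma~\ref{L:Length}(a). Since $N_s\cap N=N=N_0\cap N$, the normal subgroups
\[N,\;N_1\cap N,\;\dots,\;N_{s-1}\cap N\]
of $N$ show that $\{A\cap N\colon A\in\H\}$ has type $(\beta,s-1)$ in $N$. Thus \eqref{E:Lserial} holds by minimality.

\smallskip

As $G$ is finitely generated, \eqref{E:GNJ} yields a finite subset $Y$ of $N$ with $G=\gen{Y,J}$. By \eqref{E:LG},
\[Y\subseteq N=L^{\gen{Y,J}}.\]
In view of \eqref{E:Lserial} and the definition of $L$, the assumptions of Theorem~\ref{T:Operators} are satisfied. Hence $Y\subseteq L\leq J$. This gives $G=J$, contrary to \eqref{E:Counter}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Ascendant subgroups are locally ascendant by Lemma~\ref{L:Length}(a). Let $\H$ be a set of locally ascendant subgroups of $G$, and assume that its join is not serial. Choose $F$, $A_1,\dots,A_r$ and $J_0$ as in Lemma~\ref{L:Reduction}. The subgroups $A_i\cap F$ are ascendant in $F$, and so they form a set of type $(\beta,0)$ in $F$ for some $\beta$. By Theorem~\ref{T:Type}, $J_0$ is serial in $F$. As $J_0\neq F=J_0^F$, this contradicts Lemma~\ref{L:Criterion}.
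\end{proof}

\subsection{The proof of Corollary~\ref{C:Main}, and two examples}

\begin{proof}[Proof of Corollary~\ref{C:Main}]
By Theorem~\ref{T:Main}, $J$ is serial in $G$.

\textbf{(a)} This is now the last assertion of Lemma~\ref{L:Criterion}.

\textbf{(b)} Let $g\in G\setminus J$. Then $G=\gen{J,g}$. By Lemma~\ref{L:Criterion} and \eqref{E:Closure}, $g$ does not lie in $J^{\gen{g}}=J^G$. As $J$ is maximal, it follows that $J=J^G$.

\textbf{(c)} A hypercentral action induces a hypercentral action on every subquotient. So we may assume that $V$ is simple. Form the semidirect product $E:=V\rtimes J$ and let $A\in\H$. If $(V_\beta)$ is an ascending series of $A$-submodules of $V$ with trivial action on the factors, then $(V_\beta A)$ is an ascending series from $A$ to $VA$. Moreover, $VA$ is ascendant in $E$, since $A$ is ascendant in $J$. Hence $A$ is ascendant in $E$. As $V$ is simple, $J$ is a maximal subgroup of $E$. So $J\norm E$ by (b), and $[V,J]\leq V\cap J=1$.
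\end{proof}

The first example is P.~Hall's (see \cite{Robinson:Joins,LS}). It shows that the series in Theorem~\ref{T:Main} can in general be neither well-ordered nor inversely well-ordered, even for two subnormal subgroups of a soluble group.

\begin{ex}\label{E:Hall}
Let $U$ be a vector space over $\mathbb{F}_2$ with basis $\{u_X\}$, where $X$ runs through the subsets of $\Z$ which are bounded above and contain all sufficiently small integers. For $n\in\Z$ define an endomorphism $e_n$ of $U$ by $u_Xe_n=u_{X\cup\{n\}}$ if $n\notin X$, and $u_Xe_n=0$ if $n\in X$. These endomorphisms commute and have square zero. Let
\[h_n:=\begin{pmatrix}1&e_n\\0&1\end{pmatrix}\quad\mbox{and}\quad k_n:=\begin{pmatrix}1&0\\e_n&1\end{pmatrix}\]
act on $V:=U\oplus U$. Set $H:=\gen{h_n\colon n\in\Z}$, $K:=\gen{k_n\colon n\in\Z}$, $J:=\gen{H,K}$ and $G:=V\rtimes J$.

The groups $H$ and $K$ are abelian, and $[h_n,k_m]$ is the scalar matrix $1+e_ne_m$. So $J$ is nilpotent of class $2$. As $[V,H,H]=[V,K,K]=0$, both $H$ and $K$ are subnormal in $G$. Every $u_X$ lies in the image of some $e_n$, and no non-zero element of $U$ is killed by all $e_n$. Hence $[V,J]=V$ and $C_V(J)=0$. This means that $J^G=G$ and $N_G(J)=J$. Thus $J$ is neither descendant nor ascendant in $G$.
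\end{ex}

\begin{ex}\label{E:Dihedral}
Let $G=\gen{a,t\mid a^2=1,\;t^a=t^{-1}}$ be the infinite dihedral group. The subgroups $\gen{a,t^{2^n}}$ with $n\geq 0$ form a descending chain with intersection $\gen{a}$, in which each term has index $2$ in the preceding one. So $\gen{a}$ is serial in $G$. Its join with the normal subgroup $\gen{t^3}$ is a non-normal subgroup of index $3$, and hence not serial. Thus Theorem~\ref{T:Main} fails as soon as one of the subgroups is merely assumed to be serial.
\end{ex}

\section{Finitely generated ascendant subgroups}\label{S:FG}

\subsection{The proof of Theorem~\ref{T:FG}(a)}

For subnormal subgroups, factorizations like the ones below are part of the usual proof of the theorem of Roseblade and Stonehewer (see \cite{RS,LS}).

\begin{lemma}\label{L:Supplement}
Let $A$ be a finitely generated ascendant subgroup of a group $G$, let $N\norm G$, and let $Y$ be a finitely generated subgroup of $N$. Then $\gen{A,Y}=ZA$ for some finitely generated subgroup $Z$ with $Y\leq Z\leq N$.
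\end{lemma}

\begin{proof}
Set $F:=\gen{A,Y}$. We use induction on the least $\alpha$ with $A\norm^\alpha F$. If $\alpha=0$, then $Z=Y$ will do. Otherwise $A\norm^\beta A^F$ for some $\beta<\alpha$ by Lemma~\ref{L:Length}(b).

Choose finite generating sets $T$ of $A$ and $S=S^{-1}$ of $Y$, and set
\[Y_1:=\gen{[a,y]\colon a\in T,\;y\in S}\quad\mbox{and}\quad F_1:=\gen{A,Y_1}.\]
Then $Y_1\leq N$ and $F_1\leq A^F$, so that $A\norm^\beta F_1$. By induction, $F_1=Z_1A$ for a finitely generated subgroup $Z_1$ of $N$. Set $Z:=\gen{Y,Z_1}\leq N\cap F$. For $y\in S$ we have $A^y\leq F_1$ and hence
\[ZAy=ZyA^y\subseteq ZZ_1A=ZA.\]
Thus the subset $ZA$ of $F$ is closed under right multiplication by $S$ and by $A$. It is therefore equal to $F$.
\end{proof}

\begin{lemma}\label{L:SupplementProduct}
Lemma~\ref{L:Supplement} remains true if $A$ is replaced by a subgroup $X$ of the form $X=B_1\cdots B_n$, where the $B_i$ are finitely generated ascendant subgroups of $G$.
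\end{lemma}

\begin{proof}
Set $Z_n:=Y$. For $i=n,n-1,\dots,1$, use Lemma~\ref{L:Supplement} to choose a finitely generated subgroup $Z_{i-1}$ with
\[Z_i\leq Z_{i-1}\leq N\quad\mbox{and}\quad\gen{B_i,Z_i}=Z_{i-1}B_i.\]
Then $Z:=Z_0$ satisfies $Y\leq Z\leq\gen{X,Y}$. The inclusions $B_iZ_i\subseteq Z_{i-1}B_i$ give $XY\subseteq ZX$. So $ZX$ is closed under right multiplication by $X$ and by $Y$, and hence $ZX=\gen{X,Y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:FG}(a)]
Let $\alpha$ be minimal such that $A_i\norm^\alpha J$ for all $i$. We argue by induction on $(\alpha,r)$ in the lexicographic order. The cases $\alpha=0$ and $r=1$ are trivial, so assume $\alpha>0$ and $r>1$.

By induction, $X:=\gen{A_2,\dots,A_r}$ is a finite product of $X$-conjugates of $A_2,\dots,A_r$. Apply Lemma~\ref{L:SupplementProduct} in $J$ with $N=A_1^J$ and $Y=A_1$. This gives $J=ZX$ for a finitely generated subgroup $Z$ of $A_1^J$. Choose $g_1,\dots,g_m\in J$ with
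\[Z\leq E:=\gen{A_1^{g_1},\dots,A_1^{g_m}}.\]
As $J$ is finitely generated and $E\leq A_1^J$, Lemma~\ref{L:Length} yields an ordinal $\beta<\alpha$ with $A_1^{g_j}\norm^\beta E$ for all $j$. By induction, $E$ is a finite product of $J$-conjugates of $A_1$. Since $J=EX$, the assertion follows.
\end{proof}

\subsection{The proof of Theorem~\ref{T:FG}(b)}

\textbf{In this subsection $G$, $A_1,\dots,A_r$ and $J$ are as in Theorem~\ref{T:FG}.} The assumption that the $A_i$ are finitely generated and ascendant is inherited by quotients of $G$ and by subgroups of $G$ containing $J$. We write $[W,{}_mJ]$ for the iterated commutator $[W,J,\dots,J]$ with $m$ entries $J$.

\begin{lemma}\label{L:FiniteIndex}
If $J$ has finite index in $G$, then $J$ is subnormal in $G$.
\end{lemma}

\begin{proof}
Every subgroup $F$ with $J<F\leq G$ is finitely generated. So $J^F<F$ by Corollary~\ref{C:Main}(a), and the claim follows by induction on $|G:J|$.
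\end{proof}

\begin{lemma}\label{L:Abelian}
Let $V$ be an abelian normal subgroup of $G$. Then $J$ is ascendant in $JV$.
\end{lemma}

\begin{proof}
We may assume $G=JV$. Set $V_0:=V\cap J$, define $V_{\gamma+1}$ by $V_{\gamma+1}/V_\gamma=C_{V/V_\gamma}(J)$, and take unions at limit ordinals. All $V_\gamma$ are normal in $G$. Moreover, $JV_\gamma\norm JV_{\gamma+1}$ and $JV_\gamma\cap V=V_\gamma$. It is thus enough to show that $V_\gamma\neq V$ implies $V_{\gamma+1}\neq V_\gamma$. Passing to $G/V_\gamma$, we may assume that $J\cap V=1\neq V$, and we must prove that $C_V(J)\neq 1$.

\smallskip

Write $J=B_1\cdots B_n$ as in Theorem~\ref{T:FG}(a). Since $B_i\cap V=1$, Lemma~\ref{L:Finite} shows that $Y^{B_i}$ is finitely generated for every finitely generated subgroup $Y$ of $V$. Hence, for $1\neq v\in V$,
\[W:=v^J=(\cdots(v^{B_1})^{B_2}\cdots)^{B_n}\]
is a non-trivial finitely generated abelian group.

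Let $W_2\leq W_1\leq W$ be $J$-invariant subgroups with $W_1/W_2$ finite. By Lemma~\ref{L:FiniteIndex}, applied in $JW_1/W_2$, the group $JW_2$ is subnormal in $JW_1$. So for some $m$ we have
\begin{equation}\label{E:Nilpotent}
[W_1,{}_mJ]\leq JW_2\cap W_1=W_2.
\end{equation}
If the torsion subgroup $T$ of $W$ is non-trivial, then \eqref{E:Nilpotent} gives $[T,{}_mJ]=1$ for some $m$, and so $C_T(J)\neq 1$. Otherwise $W\cong\Z^d$ for some $d\geq 1$. For every prime $p$ the group $W/W^p$ has order $p^d$, so \eqref{E:Nilpotent} implies $[W,{}_dJ]\leq W^p$. Hence $[W,{}_dJ]=1$ and $C_W(J)\neq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:FG}(b)]
Let $(N_\beta)$ be an ascending series of normal subgroups from $1$ to $G$ with abelian or finite factors. If $N_{\beta+1}/N_\beta$ is abelian, apply Lemma~\ref{L:Abelian} in $JN_{\beta+1}/N_\beta$. If it is finite, apply Lemma~\ref{L:FiniteIndex} in that group. In both cases $JN_\beta$ is ascendant in $JN_{\beta+1}$. For limit ordinals $\lambda$ we have $JN_\lambda=\bigcup_{\beta<\lambda}JN_\beta$. Concatenating the resulting series, we obtain an ascending series from $J$ to $G$.
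\end{proof}

Example~\ref{E:Hall} shows that finite generation of the $A_i$ cannot be omitted from Theorem~\ref{T:FG}(b).

\end{document}
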